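\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Asymptotics for standard tableaux of skew shape]
{A short proof of the asymptotics for the number of standard tableaux of skew shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales, Pak and Tassy proved that $\log f^{\la/\mu}=\frac12N\log N+cN+o(N)$ for skew
shapes of size $N$ with a strongly stable limit shape. We give a short proof which uses
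neither hook-length formulas nor tilings, and whose main tool is the Brunn--Minkowski
inequality. It applies without change to linear extensions of subsets of $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

The number $f^{\la/\mu}$ of \emph{standard Young tableaux} of a skew shape has no product
formula in general, and its asymptotics have been obtained by passing to exactly solvable
models of statistical mechanics. In this paper we show that the existence of these
asymptotics is a simple consequence of convexity.

\subsection{Main results}
Suppose that $\la/\mu$ has $N$ cells and approaches a fixed region when scaled by
$1/\sqrt N$. Morales, Pak and Panova~\cite{MPP} bounded $\log f^{\la/\mu}-\frac12N\log N$
above and below by multiples of~$N$, and conjectured that its ratio to $N$ converges.
The conjecture was settled by Morales, Pak and Tassy, in the following form.

\begin{theorem}[{\cite[Thm.~1.1]{MPT}}]\label{t:main}
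Suppose that the skew shapes $\nu^{(N)}=\la^{(N)}/\mu^{(N)}$ have strongly stable shape
$\psi/\phi$ {\rm(see \S\ref{ss:stable})}, and that $|\nu^{(N)}|=N+o(N/\log N)$. Then there
is a real number $c(\psi/\phi)$, depending only on $\psi$ and~$\phi$, such that
\[
\lim_{N\to\infty}\ \frac1N\Bigl(\log f^{\nu^{(N)}}-\frac12\,N\log N\Bigr)=c(\psi/\phi).
\]
\end{theorem}

The proof in~\cite{MPT} starts from Naruse's hook-length formula and rewrites it as a sum
over weighted lozenge tilings. It then extends the variational principle of Cohn, Kenyon
and Propp~\cite{CKP} to such weights, and removes their singularity by truncation.
Another route is Sun's variational principle for the bead model~\cite{Sun}; see
Gordenko~\cite{Gor} for an account. Both rest on the solution of a dimer model on the torus.

We work directly with the \emph{order polytope}, whose points are increasing real functions
on the diagram. Fix a large integer~$m$. Such a function can be rounded to multiples of $m$
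in relatively few ways. Once the rounding is given, blocks of side $m^2$ behave almost
independently, since any conflict between two blocks disappears when the later block is
raised by~$m$. The problem is thus reduced to maximizing a sum of copies of one fixed
concave function. By Jensen's inequality we may restrict to smooth profiles, and a smooth
profile can be used at every scale.

The outcome is Theorem~\ref{t:poly}, which holds in every dimension and needs no regularity
of the limit shape. The origins of its ingredients are discussed in~\S\ref{ss:credit}.

\subsection{Thick ribbons and cubes}\label{ss:ex}
Let $\delta_k=(k-1,\dots,2,1)$. The \emph{thick ribbons} $\delta_{2k}/\delta_k$ are the
standard example for Theorem~\ref{t:main}; see~\cite{Pak} for numerical bounds on their
constant. For an example outside the plane, let $[n]^d$ be the product of $d$ chains of
size~$n$. Its number of linear extensions $e([n]^d)$ was estimated by Cooper~\cite{Coo}
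to within a factor $\exp O(n^d)$. Theorem~\ref{t:poly} and Stirling's formula give
\begin{equation}\label{eq:cube}
\log e\bigl([n]^d\bigr)=(d-1)\,n^d\log n+c_d\,n^d+o(n^d)
\end{equation}
for every fixed $d$ and some constant $c_d$. We do not know an earlier proof of this for $d\ge3$.

\subsection{Structure of the paper}
Section~\ref{s:back} fixes the notation. The limit theorem for order polytopes is stated
in Section~\ref{s:poly}, applied to tableaux in Section~\ref{s:syt}, and proved in
Section~\ref{s:proof}. Section~\ref{s:fin} contains remarks and open problems.

\section{Background and notation}\label{s:back}

\subsection{Order polytopes}
We order $\R^d$ coordinatewise, and call a function $u$ \emph{increasing} if
$u(x)\le u(y)$ whenever $x\le y$. For a finite set $P\subset\Z^d$, let $e(P)$ be the number
of its linear extensions, and let $\cK_P\subseteq\R^P$ be the convex cone of increasing
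functions on~$P$. The cube $[0,t]^P$ splits into $|P|!$ congruent simplices according to
the relative order of the coordinates, and $e(P)$ of them lie in~$\cK_P$. Therefore
(see~\cite{Sta}),
\begin{equation}\label{eq:vol}
\vol\bigl(\cK_P\cap[0,t]^P\bigr)=t^{|P|}\,\frac{e(P)}{|P|!}\,.
\end{equation}
We write $\widehat P=P+[0,1)^d$ for the union of the unit cells of~$P$. A skew shape $\nu$
is identified with its set of cells in $\Z_{\ge0}^2$, so that $f^\nu=e(\nu)$.

\subsection{Stable shapes}\label{ss:stable}
For a non-increasing function $\psi:[0,a]\to[0,b]$, let $\cC(\psi)$ be the region under its
graph. Following~\cite{MPT}, partitions $\la^{(N)}$ have \emph{strongly stable shape}
$\psi$ if, for some constant $L$ and up to boundary points,
\[
(\sqrt N-L)\,\cC(\psi)\ \subseteq\ \widehat{\la^{(N)}}\ \subseteq\ (\sqrt N+L)\,\cC(\psi).
\]
The skew shapes $\nu^{(N)}=\la^{(N)}/\mu^{(N)}$ have strongly stable shape $\psi/\phi$ if
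$\la^{(N)}$ and $\mu^{(N)}$ have strongly stable shapes $\psi$ and~$\phi$, and the region
$\cC=\cC(\psi)\setminus\cC(\phi)$ has area~$1$. We need only two immediate consequences.
With $R=1+\max\{a,b\}$, the sets $\cC_N=N^{-1/2}\,\widehat{\nu^{(N)}}$ satisfy
\begin{equation}\label{eq:stable}
\cC_N\subseteq[0,R]^2\ \text{ for large }N,\qquad\text{and}\qquad \vol(\cC_N\sd\cC)\to0.
\end{equation}

\subsection{Two classical facts}
The \emph{Brunn--Minkowski inequality} (see e.g.~\cite{Gar}) states that
\begin{equation}\label{eq:BM}
\vol\bigl(tA+(1-t)A'\bigr)\ \ge\ \vol(A)^t\,\vol(A')^{1-t}
\end{equation}
for convex bodies $A,A'\subset\R^k$ and $0\le t\le1$. We also use the continuity of
translation in $L^1$: if $D\subset\R^d$ is bounded and measurable, then
\begin{equation}\label{eq:shift}
\vol\bigl(D\sd(D-z)\bigr)\to0\quad\text{as }\ z\to0.
\end{equation}

\section{Limit theorem for order polytopes}\label{s:poly}

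Let $m$ be a positive integer. For a finite set $B\subset\Z^d$ and an increasing function
$u$ defined on~$B$, put
\[
v_B(u)=\vol\bigl(\cK_B\cap(u+[0,m]^B)\bigr),\qquad v_\varnothing(u)=1.
\]
Since $u+\cK_B\subseteq\cK_B$, formula~\eqref{eq:vol} gives
\begin{equation}\label{eq:triv}
m^{|B|}/|B|!\ \le\ v_B(u)\ \le\ m^{|B|}.
\end{equation}
Let $Q=\{0,1,\dots,m^2-1\}^d$. We refer to its translates as \emph{windows}. Define
\[
s(u)=\frac{\log v_Q(u)}{|Q|}\quad\text{for }u\in\cK_Q,\qquad\qquad
\sigma_m(p)=s(q\mapsto p\cdot q)\quad\text{for }p\in\R^d_{\ge0}.
\]
Finally, let $\cG$ be the set of increasing $C^2$ functions $g:\R^d\to[0,1]$ with bounded
second derivatives, and for measurable $D\subseteq[0,1]^d$ put
\[
\kappa_m(D)=\sup_{g\in\cG}\ \int_D\sigma_m\bigl(\nabla g(y)\bigr)\,dy .
\]
This number is finite by~\eqref{eq:triv}.

\begin{theorem}\label{t:poly}
Let $D\subseteq[0,1]^d$ be measurable. Let $P=P_N$ be finite subsets of $\Z^d$, and let
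$n=n_N\to\infty$ be real numbers, such that the sets $D_N=\frac1n\widehat P$ lie in
$[0,1]^d$ and $\vol(D_N\sd D)\to0$. Then $\kappa(D)=\lim_{m\to\infty}\kappa_m(D)$ exists
and is finite, and
\[
\lim_{N\to\infty}\ \frac1{n^d}\,\log\frac{n^{|P|}\,e(P)}{|P|!}\ =\ \kappa(D).
\]
\end{theorem}

\section{From order polytopes to standard Young tableaux}\label{s:syt}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\eqref{eq:stable}, Theorem~\ref{t:poly} applies with $d=2$, $P=\nu^{(N)}$,
$n=R\sqrt N$ and $D=\frac1R\,\cC$. It gives
\[
\log f^{\nu^{(N)}}=\log|P|!-|P|\log\bigl(R\sqrt N\bigr)+R^2\kappa(D)\,N+o(N).
\]
The assumption on the size means that $|P|\log N=N\log N+o(N)$. By Stirling's formula, it
also gives $\log|P|!=N\log N-N+o(N)$. Hence
\[
\log f^{\nu^{(N)}}=\tfrac12N\log N+\bigl(R^2\kappa(D)-\log R-1\bigr)N+o(N).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:const}
The constant in Theorem~\ref{t:main} is \
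$c(\psi/\phi)=R^2\lim_{m\to\infty}\kappa_m\bigl(\tfrac1R\,\cC\bigr)-\log R-1$.
\end{corollary}

\section{Proof of the limit theorem}\label{s:proof}

Until the final step, $m$ is fixed and $N\to\infty$. For an increasing function $u$ on
$\Z^d$ and $x\in\Z^d$, define $u_x\in\cK_Q$ by $u_x(q)=u(x+q)$. Put
\[
V=\vol\bigl(\cK_P\cap[0,n]^P\bigr),\qquad
F(u)=\sum_{x\in P}s(u_x),\qquad
M=\sup_uF(u),
\]
where the supremum is over increasing $u:\Z^d\to[0,n]$. We first record the properties
of~$s$, then compare $\log V$ with~$M$, and then find the limit of $M/n^d$. Error terms
may depend on $d$ and~$m$, but they are always uniform in~$u$.

\subsection{One window}

\begin{lemma}\label{l:window}
The function $s$ is bounded, Lipschitz and concave on $\cK_Q$, and $s(u+t)=s(u)$ for every
constant~$t$.
\end{lemma}

\begin{proof}
Boundedness follows from~\eqref{eq:triv}, and the last claim holds because $\cK_Q$ is
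invariant under adding constants. Let $A(u)=\cK_Q\cap(u+[0,m]^Q)$. The part of the cube
$u+[0,m]^Q$ outside of $u'+[0,m]^Q$ has volume at most $m^{|Q|-1}\|u-u'\|_1$. Thus
$v_Q(u)=\vol A(u)$ is Lipschitz, and so is its logarithm, by the lower bound
in~\eqref{eq:triv}. Since the cone and the cube are convex, we have
$A(tu+(1-t)u')\supseteq tA(u)+(1-t)A(u')$ for $0\le t\le 1$. Concavity now follows
from~\eqref{eq:BM}.
\end{proof}

\subsection{Cutting and gluing}

\begin{lemma}\label{l:glue}
We have
\[
-\frac dm-o(1)\ \le\ \frac{\log V-M}{n^d}\ \le\ \frac{2+\log m}{m}+o(1).
\]
\end{lemma}

\begin{proof}
For each $r\in Q$, the windows $m^2j-r+Q$, $j\in\Z^d$, cut $P$ into \emph{blocks}. For
increasing $u$, let $Z_r(u)=\prod_Bv_B(u)$ be the product over these blocks. This is the
volume of the set of $h\in u+[0,m]^P$ which are increasing on each block. Every window
occurs for exactly one~$r$, so
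\begin{equation}\label{eq:avg}
\frac1{|Q|}\sum_{r\in Q}\log Z_r(u)\ =\ \sum_{x\in\Z^d}\frac{\log v_{P\cap(x+Q)}(u)}{|Q|}
\ =\ F(u)+o(n^d).
\end{equation}
To see the second equality, note that $x$ makes the same contribution to the middle sum
and to $F(u)$ if $x+Q$ is contained in $P$ or disjoint from it. Any other $x$ contributes
$O(1)$ by~\eqref{eq:triv}, and lies in $P\sd(P-q)$ for some $q\in Q$. There are $o(n^d)$
such points, since by~\eqref{eq:shift},
\[
n^{-d}\,\bigl|P\sd(P-q)\bigr|\ \le\ 2\vol(D_N\sd D)+\vol\bigl(D\sd(D-q/n)\bigr)\ \to\ 0.
\]

\smallskip\noindent\emph{Upper bound.}
Every $h\in\cK_P\cap[0,n]^P$ lies in $u+[0,m]^P$, where $u=m\lfloor h/m\rfloor$. This $u$
is increasing, with values in $\{0,m,\dots,km\}$, where $k=\lfloor n/m\rfloor$. The set $P$
is covered by at most $n^{d-1}$ lines parallel to the first axis. On a line with
$\ell\le n$ points of~$P$, the number of choices for $u$ is at most
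\[
\binom{\ell+k}{k}\ \le\ m^k\Bigl(1+\frac1m\Bigr)^{\ell+k}\ \le\ \exp\Bigl(\frac{2+\log m}{m}\,n\Bigr).
\]
Hence one of these functions $u$ satisfies
$\log V\le\log v_P(u)+\frac{2+\log m}{m}\,n^d$. Extend it to an increasing function
$\Z^d\to[0,n]$ by $u(x)=\max\{u(y):y\in P,\ y\le x\}$, where $\max\varnothing=0$. Clearly
$v_P(u)\le Z_r(u)$ for every~$r$, so $\log v_P(u)\le M+o(n^d)$ by~\eqref{eq:avg}.

\smallskip\noindent\emph{Lower bound.}
Fix an increasing $u:\Z^d\to[0,n]$ and $r\in Q$. Consider the staircase
\[
w(x)=m\sum_{i=1}^d\Bigl\lfloor\frac{x_i+r_i}{m^2}\Bigr\rfloor .
\]
It is constant on each block, and $w(y)\ge w(x)+m$ whenever $x\le y$ lie in different
blocks. Suppose that $h\in u+[0,m]^P$ is increasing on each block. Then $h+w$ is increasing
on all of~$P$, because for $x\le y$ in different blocks,
\[
h(x)+w(x)\ \le\ u(x)+m+w(x)\ \le\ u(y)+w(y)\ \le\ h(y)+w(y).
\]
The values of $h+w$ lie in $[0,t]$, where $t=n+m+dm\,(n/m^2+1)$. Translation by $w$
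preserves volume, so $Z_r(u)\le(t/n)^{|P|}\,V$ by~\eqref{eq:vol}. Here $|P|\le n^d$ and
$\log(t/n)\le d/m+o(1)$. Averaging over $r$ by~\eqref{eq:avg} gives
$F(u)\le\log V+\frac dm\,n^d+o(n^d)$, and it remains to take the supremum over~$u$.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{l:smooth}
We have \ $M/n^d\to\kappa_m(D)$.
\end{lemma}

\begin{proof}
For $g\in\cG$ and $q\in Q$, Taylor's formula gives
$n\,g(y+q/n)=n\,g(y)+\nabla g(y)\cdot q+O(1/n)$. By Lemma~\ref{l:window}, therefore,
\begin{equation}\label{eq:taylor}
s\bigl(q\mapsto n\,g(y+q/n)\bigr)\ =\ \sigma_m\bigl(\nabla g(y)\bigr)+O(1/n).
\end{equation}
The error is uniform in~$y$, and depends on $g$ only through a bound on its second derivatives.

\smallskip\noindent\emph{Lower bound.}
Given $g\in\cG$, take $u(x)=n\,g(x/n)$. The function $\sigma_m(\nabla g)$ is bounded and
Lipschitz, so~\eqref{eq:taylor} gives
\[
\frac{F(u)}{n^d}\ =\ \int_{D_N}\sigma_m(\nabla g)\,dy+O(1/n)\ \longrightarrow\ \int_D\sigma_m(\nabla g)\,dy .
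\]
Thus $\liminf M/n^d\ge\kappa_m(D)$.

\smallskip\noindent\emph{Upper bound.}
Fix a smooth probability density $\eta$ on $\R^d$ with compact support. Given an increasing
$u:\Z^d\to[0,n]$, let
\[
g(y)=\frac1n\int u\bigl(\lfloor nz\rfloor\bigr)\,\eta(y-z)\,dz,
\]
with the floor taken coordinatewise. This is the convolution of $\eta$ with an increasing
function with values in $[0,1]$. Hence $g\in\cG$, and its second derivatives are bounded in
terms of $\eta$ alone. Substituting $z+q/n$ for $z$ shows that
\[
n\,g(y+q/n)=\int u_{\lfloor nz\rfloor}(q)\,\eta(y-z)\,dz\qquad\text{for all }q\in Q.
\]
In other words, the argument of $s$ in~\eqref{eq:taylor} is a convex combination of the
functions~$u_x$. By the concavity of~$s$,
\[
\sigma_m\bigl(\nabla g(y)\bigr)\ \ge\ \int s\bigl(u_{\lfloor nz\rfloor}\bigr)\,\eta(y-z)\,dz-O(1/n).
\]
Integrating over $y\in D$, we obtain
\[
\kappa_m(D)\ \ge\ \int s\bigl(u_{\lfloor nz\rfloor}\bigr)\,\chi(z)\,dz-O(1/n),
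\qquad\text{where }\ \chi(z)=\int_D\eta(y-z)\,dy .
\]
If $\chi$ is replaced by the indicator $\mathbf 1_{D_N}$, the integral over $z$ becomes
exactly $F(u)/n^d$. This replacement changes it by at most
$\|s\|_\infty\,\|\chi-\mathbf 1_{D_N}\|_1$. Taking the supremum over $u$ and letting
$N\to\infty$, we get
\[
\limsup\,M/n^d\ \le\ \kappa_m(D)+\|s\|_\infty\,\|\chi-\mathbf 1_D\|_1 .
\]
Finally, $\|\chi-\mathbf 1_D\|_1\le\int\vol\bigl(D\sd(D-z)\bigr)\,\eta(z)\,dz$.
By~\eqref{eq:shift}, this tends to~$0$ as the support of $\eta$ shrinks to the origin.
\end{proof}

\subsection{Proof of Theorem~\ref{t:poly}}
By Lemmas~\ref{l:glue} and~\ref{l:smooth}, for every $m$ we have
\begin{equation}\label{eq:final}
\kappa_m(D)-\frac dm\ \le\ \liminf_{N\to\infty}\frac{\log V}{n^d}\ \le\
\limsup_{N\to\infty}\frac{\log V}{n^d}\ \le\ \kappa_m(D)+\frac{2+\log m}{m}\,.
\end{equation}
The two inner terms do not depend on~$m$. The two outer terms are finite, and their
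difference tends to~$0$ as $m\to\infty$. Therefore $n^{-d}\log V$ and $\kappa_m(D)$ converge
to the same finite limit. Since $V=n^{|P|}e(P)/|P|!$ by~\eqref{eq:vol}, the theorem
follows.\qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:credit}
The ingredients of the proof have many precedents. Fixing a coarse profile, cutting it into
pieces and gluing them back is the plan of~\cite{CKP}, and of~\cite{MPT,Sun} after it.
Versions of this plan which need no exact solution appear in~\cite{KMT,Lam}. Tableaux are
treated as increasing real functions in~\cite{Sun}. The work closest to ours is that of
Johnston and Prochno~\cite{JP}, who study increasing functions on $\Z^2$ in the form of
Gelfand--Tsetlin patterns. They use the Pr\'ekopa--Leindler inequality, a functional form
of~\eqref{eq:BM}, for their large deviation upper bound. Convex geometry plays a similar
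role in the work of Narayanan and Sheffield on hives~\cite{NS}. Combining mollification
with Jensen's inequality is a standard device in the calculus of variations.

The saving here comes from the staircase in Lemma~\ref{l:glue}, which glues arbitrary
blocks of a \emph{fixed} size with no condition on the slope. As a result, we never need a
limiting surface tension, a concentration inequality, or a piecewise linear approximation
of the profile.

\subsection{}
Corollary~\ref{c:const} describes $c(\psi/\phi)$ as a limit of concave variational problems,
and~\eqref{eq:final} bounds the error by $O\bigl(\frac{\log m}{m}\bigr)$. The longer proofs
give additional information which Theorem~\ref{t:main} does not assert and which we do not
recover. This includes a closed form for the integrand (see~\cite{MPT,Sun,Gor,JP}), and
limit shapes for weighted lozenge tilings~\cite{MPT} and for random tableaux~\cite{Sun}.

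\subsection{}
The hook-length formula gives $c_2=\frac12-2\log2$ in~\eqref{eq:cube}. It would be
interesting to have a good numerical estimate for~$c_3$, and to know whether random linear
extensions of $[n]^3$ have a limit shape.

\end{document}
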